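\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\fI}{{\mathfrak I}}
\newcommand{\fJ}{{\mathfrak J}}
\newcommand{\fK}{{\mathfrak K}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\fpmod}{\opname{mod}}
\newcommand{\per}{\opname{per}}
\newcommand{\tria}{\opname{tria}}
\newcommand{\Tria}{\opname{Tria}}
\newcommand{\Dif}{\opname{Dif}}
\newcommand{\Ker}{\opname{ker}}
\newcommand{\im}{\opname{im}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\Ext}{\opname{Ext}}
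\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\LT}{\mathbf{L}T}
\newcommand{\RH}{\mathbf{R}H}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title{Recollements from arbitrary bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ca$ be a small dg category over a field and let $(\cb,X)$ be a standard lift of a small full subcategory $\cu$ of $\cd\ca$. Yang proved that $\cd\cb$ admits a recollement with right term $\cd\ca$, provided that the thick closure of $\cu$ contains all compact objects. We remove this hypothesis: for every $\cu$, the categories $\cd\ca$ and $\cd\cb$ admit a largest pair of recollements which share their right term and are compatible with $X$. We then let $X$ be any bimodule, and determine exactly when its derived Hom-functor is a composite of embeddings coming from recollements. If $\cb$ is a hereditary algebra, full faithfulness is enough. It is not enough for a certain algebra of dimension $8$, nor for a certain algebra of dimension $15$ and global dimension $2$.
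\end{abstract}

\maketitle

Following Beilinson--Bernstein--Deligne~\cite{BBD}, one calls a diagram of triangle functors
\[\xymatrix{\ct''\ar[rr]|{\,i_*\,}&&\ct\ar[rr]|{\,j^*\,}\ar@/^15pt/[ll]^{i^!}\ar@/_15pt/[ll]_{i^*}&&\ct'\ar@/^15pt/[ll]^{j_*}\ar@/_15pt/[ll]_{j_!}}\]
a \emph{recollement} if each functor is left adjoint to the one below it, the functors $i_*$, $j_!$, $j_*$ are fully faithful, and the essential image of $i_*$ is the kernel of $j^*$. With sheaves in mind, we call a functor a \emph{closed embedding} if it is the $i_*$ of some recollement, and an \emph{open embedding} if it is the $j_*$ of some recollement. A \emph{locally closed embedding} is a functor isomorphic to a finite composite of open and closed embeddings.

Tilting theory provides recollements in two ways. Let $\ca$ be a dg category, let $\cu$ be a set of objects of its derived category $\cd\ca$, and let $\cb$ be the dg category of derived morphisms between these objects. If all objects of $\cu$ are compact, then $\cd\cb$ is the right term of a recollement of $\cd\ca$, by J{\o}rgensen~\cite{Jorgensen} and Nicol\'as--Saor\'{\i}n~\cite{NS09}. If all compact objects lie in the thick closure of $\cu$, then $\cd\ca$ is the right term of a recollement of $\cd\cb$, by Yang~\cite[Theorem 1]{Yang}. The left term of Yang's recollement has been studied in~\cite{BP,ChenXi,PanXu}. Both hypotheses are instances of the proxy-smallness of Dwyer--Greenlees--Iyengar~\cite{DGI}, which Briggs--Iyengar--Stevenson~\cite{BIS} related to presentations of compactly generated categories as localizations.

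For a general bimodule $X$, Nicol\'as--Saor\'{\i}n~\cite{NS18,NS14} gave criteria for the derived Hom-functor $\RH_X$ to be fully faithful, to be an open embedding, and to be a closed embedding. They also showed that a fully faithful $\RH_X$ need not be open and need not be closed. A related result of Efimov~\cite[Theorem 6.10]{Efimov}, extended by Zou~\cite{Zou}, says that over a commutative noetherian ring a localizing subcategory is itself compactly generated only if its support is a difference of two specialization closed sets. Efimov observed that this fails for valuation rings~\cite[Remark 6.14]{Efimov}.

In this paper we remove the two hypotheses of Yang's theorem. First, for an arbitrary $\cu$ we construct recollements of $\cd\ca$ and $\cd\cb$ with a common right term, which is as large as possible (Theorem~\ref{t:main}). The two situations above are exactly those in which one of the left terms vanishes. Secondly, for an arbitrary bimodule $X$ we give a necessary and sufficient condition for $\RH_X$ to be a locally closed embedding (Theorem~\ref{t:criterion}). In that case a recollement with right term $\cd\ca$ exists after a single homological epimorphism. The best statement one could hope for is that every fully faithful $\RH_X$ is locally closed. We prove it for all hereditary algebras $\cb$, and whenever the derived tensor functor is $t$-exact for a bounded $t$-structure on the compact objects (Theorem~\ref{t:hereditary}). We disprove it for finite-dimensional algebras and bimodules, for $\ca=k$, and for finite-dimensional algebras of global dimension $2$ (Theorem~\ref{t:counter}).

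\section{The main result}

Let $k$ be a field and let $\ca$ and $\cb$ be small dg $k$-categories. We use the notation of~\cite{Keller94,Yang}. Modules are right modules, $A^\wedge$ is the free module at $A\in\ca$, and $\per\ca$ is the subcategory of compact objects of $\cd\ca$. We write $\tria$ for thick closure and $\Tria$ for localizing closure. Orthogonals are taken with respect to all shifts. The following facts will be used.
\begin{itemize}
\item[(A1)] A fully faithful triangle functor is a closed embedding if and only if it has both adjoints. A triangle functor is the $j^*$ of a recollement if and only if it has both adjoints and one of them is fully faithful. In a recollement, $\im j_!={}^\perp(\Ker j^*)$ and $\im j_*=(\Ker j^*)^\perp$. See~\cite[Section 1.4]{BBD} and~\cite[Section 3]{NS18}.
\item[(A2)] The image of a closed embedding into $\cd\cb$ is the image of the restriction $\cd\cc\to\cd\cb$ along a \emph{homological epimorphism} $\cb\to\cc$, that is, a dg functor for which restriction is fully faithful. It can be chosen bijective on objects~\cite[Theorem 5]{NS09}.
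\item[(A3)] Let $\ct$ be compactly generated. A triangle functor on $\ct$ which preserves coproducts has a right adjoint. So does the inclusion into $\ct$ of a localizing subcategory generated by a set. See~\cite{Krause10}.
\item[(A4)] Let $\ct$ be compactly generated and let $H$ be a homological functor from $\ct$ to abelian groups which preserves coproducts. Then each element of $H(M)$ lies in the image of $H(g)$ for some $g:P\to M$ with $P$ compact~\cite[Section 2]{Krause00}.
\end{itemize}

Let $X$ be any dg $\cb^{op}\ten\ca$-module. We abbreviate the associated adjoint functors to
\[F=\LT_X:\cd\cb\longrightarrow\cd\ca,\qquad G=\RH_X:\cd\ca\longrightarrow\cd\cb,\]
and denote the unit by $\eta$ and the counit by $\varepsilon$. The pair $(\cb,X)$ is a \emph{standard lift} of $\cu\subseteq\cd\ca$ if $\cb$ is the full dg subcategory of $\Dif\ca$ on $\mathcal K$-projective resolutions of the objects of $\cu$ and $X$ is the tautological bimodule. In this case $F$ restricts to an equivalence $\per\cb\to\tria\cu$ (\cite[Section 7.3]{Keller94}), and we put $X^T(A,B)=\Dif\ca(X(B,?),A^\wedge)$.

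Let $\fI$ be the ideal of $\per\cb$ formed by the morphisms $f$ such that $Ff$ factors through an object of $\per\ca$. An ideal is \emph{idempotent} if each of its morphisms is a composite of two of its morphisms. Sums of idempotent ideals are idempotent, so there is a largest idempotent ideal
\[\fJ\subseteq\fI.\]
Like $\fI$, it is stable under shifts. If $P\in\per\cb$ and $FP$ is compact, then $1_P\in\fJ$, since $1_P$ generates an idempotent ideal. For an ideal $\fK$ of $\per\cb$, let $\fK^\perp$ consist of the $Y\in\cd\cb$ with $\Hom(f,Y)=0$ for all $f\in\fK$.

The description of smashing subcategories by idempotent ideals is due to Krause~\cite{Krause00,Krause05}; we reprove the parts that we need. The passage from $\fI$ to $\fJ$ is similar to the use of infinitely divisible compact morphisms in the theory of dualizable categories~\cite{Efimov}.

\begin{theorem}\label{t:main}
{\rm(a)} For every bimodule $X$ there are a homological epimorphism $\cb\to\cc$ and a recollement
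\[\xymatrix{\cd\cc\ar[rr]&&\cd\cb\ar[rr]|{\,j^*\,}\ar@/^15pt/[ll]\ar@/_15pt/[ll]&&\cs\ar@/^15pt/[ll]^{j_*}\ar@/_15pt/[ll]_{j_!}}\]
such that $\Ker j^*=\fJ^\perp$ and $j^*G$ preserves coproducts. It is the largest one with the latter property: if $(h_!,h^*,h_*)$ is the right half of a recollement of $\cd\cb$ and $h^*G$ preserves coproducts, then $\im h_!\subseteq\im j_!$.

{\rm(b)} Let $(\cb,X)$ be a standard lift of an arbitrary small full subcategory $\cu$ of $\cd\ca$. Then there are a homological epimorphism $\ca\to\cc'$ and a second recollement with the same right term
\[\xymatrix{\cd\cc'\ar[rr]&&\cd\ca\ar[rr]|{\,l^*\,}\ar@/^15pt/[ll]\ar@/_15pt/[ll]&&\cs\ar@/^15pt/[ll]^{l_*}\ar@/_15pt/[ll]_{l_!}}\]
such that $l_!=\LT_X\circ j_!$ and
\[j_!\simeq\LT_{X^T}\circ l_!,\qquad j^*\simeq l^*\circ\LT_X,\qquad j_*\simeq\RH_X\circ l_*.\]
The functor $l_!$ identifies the compact objects of $\cs$ with $\tria\cu\cap\per\ca$. Moreover, $\cd\cc'=0$ if and only if $\per\ca\subseteq\tria\cu$, and $\cd\cc=0$ if and only if $\cu\subseteq\per\ca$.
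\end{theorem}

\begin{lemma}\label{l:ideals}
{\rm(a)} For every family $(M_\alpha)$ in $\cd\ca$, the cone of the canonical morphism $\bigoplus GM_\alpha\to G(\bigoplus M_\alpha)$ lies in $\fI^\perp$.

{\rm(b)} Let $(h_!,h^*,h_*)$ be the right half of a recollement of $\cd\cb$, and let $\fK$ be the ideal of morphisms of $\per\cb$ which factor through $\im h_!$. Then $\fK$ is idempotent and $\fK^\perp\subseteq\Ker h^*$. If $h^*G$ preserves coproducts, then $\fK\subseteq\fJ$.
\end{lemma}

\begin{proof}
(a) Call the cone $Y$. For every compact $P$, the functor $\Hom(P,?)$ takes the canonical morphism to the injection
\[\textstyle\bigoplus\Hom(FP,M_\alpha)\longrightarrow\Hom(FP,\bigoplus M_\alpha).\]
Hence $\Hom(P,Y)$ is its cokernel, naturally in $P$. This cokernel is the value at $FP$ of a functor on $\cd\ca$ which vanishes on $\per\ca$. The claim follows.

(b) Put $\Gamma=h_!h^*$, with counit $\gamma$. This functor preserves coproducts. Consider a morphism $P\to N$ with $P$ compact and $N\cong\Gamma N$ in $\im h_!$. By (A4), applied to $\Hom(P,\Gamma?)$, it factors as
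\begin{equation}\label{e:factor}
P\longrightarrow\Gamma P'\longrightarrow P'\longrightarrow N
\end{equation}
with $P'$ compact. Here $P\to P'$ belongs to $\fK$. It follows that $\fK$ is idempotent.

Let $Y\in\fK^\perp$. By (\ref{e:factor}), we have $\gamma_Y g=0$ for each $g:P'\to\Gamma Y$ with $P'$ compact. By (A4), each morphism from a compact object to $\Gamma\Gamma Y$ factors through some $\Gamma g$. It is therefore killed by the isomorphism $\Gamma\gamma_Y$. Thus $\Gamma\Gamma Y=0$, and $h^*Y=0$.

Now assume that $h^*G$ preserves coproducts, and let $f:P\to Q$ be in $\fK$. It lifts to $P\to\Gamma Q$. By (A4), applied to $\Hom(P,\Gamma G?)$, the composite $P\to\Gamma Q\to\Gamma GFQ$ factors through $\Gamma Gv$ for some $v:V\to FQ$ with $V\in\per\ca$. Composing with $\gamma$, we see that $\eta_Qf$ factors through $Gv$. By adjunction, $Ff$ factors through $v$. So $\fK\subseteq\fI$, and hence $\fK\subseteq\fJ$.
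\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(a) Let $\cs\subseteq\cd\cb$ be the localizing subcategory generated by the homotopy colimits of all sequences
\begin{equation}\label{e:sequence}
P_0\xrightarrow{f_0}P_1\xrightarrow{f_1}P_2\xrightarrow{f_2}\cdots,\qquad f_n\in\fJ.
\end{equation}
The Milnor exact sequence gives $\fJ^\perp\subseteq\cs^\perp$. Conversely, given $g_0\in\fJ$, write inductively $g_n=g_{n+1}f_n$ with $f_n,g_{n+1}\in\fJ$. Then $g_0$ factors through the homotopy colimit of the $f_n$. So $\cs^\perp=\fJ^\perp$, and in particular $\cs^\perp$ is closed under coproducts.

By (A3) the inclusion $j_!$ of $\cs$ has a right adjoint $j^*$. It preserves coproducts because its kernel $\cs^\perp$ is closed under them, so it has a right adjoint $j_*$. Now (A1) and (A2) give the recollement. As $\fI^\perp\subseteq\fJ^\perp$, the functor $j^*G$ preserves coproducts by Lemma~\ref{l:ideals}(a). If $h^*G$ preserves coproducts, then $\fJ^\perp\subseteq\fK^\perp\subseteq\Ker h^*$ by Lemma~\ref{l:ideals}(b). Taking left orthogonals gives $\im h_!\subseteq\im j_!$.

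(b) Put $l_!=Fj_!$ and $l^*=j^*G$. These functors are adjoint, and $l^*$ has a right adjoint $l_*$ by (a) and (A3). Since $F$ is fully faithful on $\per\cb$, the unit $\eta$ is invertible on $\per\cb$. The source and target of
\[j^*\eta:j^*\longrightarrow j^*GF=l^*F\]
preserve coproducts, so $j^*\eta$ is invertible everywhere. In particular the unit $1\to j^*j_!\to l^*l_!$ is invertible, and (A1) and (A2) give the second recollement. Passing to right adjoints in $j^*\simeq l^*F$ yields $j_*\simeq Gl_*$.

Put $G'=\LT_{X^T}$. The evaluation morphism $G'\to G$ is invertible on free modules, hence on $\per\ca$. Therefore $j^*G'\to j^*G$ is invertible, and $j^*G'l_!\simeq1$. To obtain $G'l_!\simeq j_!$, it remains to show that $G'F$ maps $\cs$ into $\cs$.

Take a sequence (\ref{e:sequence}), and factor $Ff_n$ and $Ff_{n+2}$ through compact objects $V$ and $V'$. Then $G'F(f_{n+2}f_{n+1}f_n)$ factors through the morphism
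\[G'V\cong GV\longrightarrow GFP_{n+1}\xrightarrow{GFf_{n+1}}GFP_{n+2}\longrightarrow GV'\cong G'V',\]
and $GFf_{n+1}$ is isomorphic to $f_{n+1}$. So, for $Y\in\fJ^\perp$, any three consecutive maps of the inverse system $\Hom(G'FP_n,Y)$ compose to zero. By the Milnor sequence, the homotopy colimit of the $G'FP_n$ lies in ${}^\perp(\fJ^\perp)=\cs$. This suffices, as $G'F$ preserves coproducts.

The functors $j_!$ and $l_!$ are fully faithful and their right adjoints preserve coproducts. Hence they preserve and reflect compactness. For $S\in\cs$ compact, $l_!S=Fj_!S$ therefore lies in $\tria\cu\cap\per\ca$. Conversely, an object of this intersection has the form $FP$ with $P\in\per\cb$ and $1_P\in\fJ$. Then $P\in\cs$, since $P$ is the homotopy colimit of a sequence of identities. Finally, $\cd\cc'=0$ means that $\per\ca\subseteq\im l_!$, and $\cd\cc=0$ means that $\per\cb\subseteq\cs$. By the description of the compact objects, these are the stated conditions.
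\end{proof}

\begin{remark*}
a) If $\per\ca\subseteq\tria\cu$, then $l_!$ is an equivalence and Theorem~\ref{t:main} becomes~\cite[Theorem 1]{Yang}. If $\cu\subseteq\per\ca$, the second recollement is the one of~\cite{Jorgensen,NS09}. In the proxy-small case~\cite{DGI,BIS}, where $\tria\cu\cap\per\ca$ generates $\Tria\cu$, we get $\cs\simeq\Tria\cu$.

b) The category $\cs$ may be zero, but it can never be enlarged. Indeed, suppose that recollements of $\cd\cb$ and $\cd\ca$ have right halves $(h_!,h^*,h_*)$ and $(m_!,m^*,m_*)$ with $m_!\simeq Fh_!$. Then $h^*G\simeq m^*$ preserves coproducts, so $\im h_!\subseteq\im j_!$.

c) In general $\cs$ is not the derived category of a dg category. Here is an example in the spirit of~\cite{KellerSmash}. Let $\ca$ be the localization of $k[t^{1/2^n}\mid n\geq0]$ at the ideal generated by all $t^{1/2^n}$, let $\mathfrak m$ be its maximal ideal, and take $\cu=\{\mathfrak m\}$. The endomorphisms $r\cdot1_{\mathfrak m}$, $r\in\mathfrak m$, factor through the free module and generate a non-zero idempotent ideal. So $\cs\neq0$. The derived tensor product with the residue field kills $\mathfrak m$ but no non-zero perfect complex. So $\cs$ has no non-zero compact object.
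\end{remark*}

\section{Locally closed embeddings}

From now on $X$ is an arbitrary bimodule. For an ideal $\fK$ of $\per\cb$ we write $\fK X=X$ if every morphism $V\to FP$, with $V\in\per\ca$ and $P\in\per\cb$, factors through $Ff$ for some $f:P'\to P$ in $\fK$.

\begin{theorem}\label{t:criterion}
The following are equivalent.
\begin{itemize}
\item[(i)] $\RH_X$ is a locally closed embedding.
\item[(ii)] The counit $\varepsilon$ is invertible at every free module $A^\wedge$, and $\fJ X=X$.
\item[(iii)] $\RH_X$ is fully faithful, and $\LT_X$ vanishes on the left term $\cd\cc$ of Theorem~\ref{t:main}{\rm(a)}.
\item[(iv)] There are a homological epimorphism $\cb\to\cb'$, a dg $\cb'^{op}\ten\ca$-module $X'$ whose restriction is quasi-isomorphic to $X$, and a recollement of $\cd\cb'$ with right term $\cd\ca$ whose functors $j^*$ and $j_*$ are $\LT_{X'}$ and $\RH_{X'}$.
\end{itemize}
\end{theorem}

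\begin{proof}
(i)$\Rightarrow$(ii). By (A1), closed embeddings are stable under composition, and so are open embeddings. We show that the two kinds can be interchanged. Let $\ct_2\subseteq\ct_1$ be open and $\ct_1\subseteq\ct$ be closed. Then $\ct_2=\ct_1\cap\cz^\perp$, where $\cz\subseteq\ct_1$ is closed. Thus $\cz\subseteq\ct$ is closed and $\cz^\perp\subseteq\ct$ is open. The inclusion $\ct_2\subseteq\cz^\perp$ has a left adjoint, because $\ct_2\subseteq\ct$ has one. It has a right adjoint, because the right adjoint of $\ct_1\subseteq\ct$ maps $\cz^\perp$ into $\ct_2$. So it is closed.

Consequently $G\simeq h_*R$, where $R$ is a closed embedding and $(h_!,h^*,h_*)$ is the right half of a recollement of $\cd\cb$. In particular $\varepsilon$ is invertible. Since $h^*G\simeq R$ preserves coproducts, the ideal $\fK$ of Lemma~\ref{l:ideals}(b) is contained in $\fJ$. Since $F$ factors through $h^*$, it inverts the counit $h_!h^*P\to P$. By (A4), any $V\to FP$ therefore factors through $Ff$ for a composite $f:P'\to h_!h^*P\to P$ with $P'$ compact. This $f$ lies in $\fK$, hence in $\fJ$.

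(ii)$\Rightarrow$(iii). Let $Y\in\fJ^\perp$. By (A4), a morphism $V\to FY$ with $V$ compact factors through $Fg$ for some $g:P\to Y$ with $P$ compact. It then factors through $F(gf)$ for some $f\in\fJ$, and $gf=0$. So $FY=0$. By Lemma~\ref{l:ideals}(a), it follows that $FG$ preserves coproducts. Hence $\varepsilon$ is invertible on all of $\cd\ca$.

(iii)$\Rightarrow$(iv). We use the recollement of Theorem~\ref{t:main}(a). We have
\[\im G\subseteq(\Ker F)^\perp\subseteq(\Ker j^*)^\perp=\im j_*.\]
So $G\simeq j_*R$, where $R=j^*G$ is fully faithful. The functor $R$ has the left adjoint $\Phi=Fj_!$, and $F\simeq\Phi j^*$. It also has a right adjoint by (A3). Thus $\im R$ is the kernel of a functor $q$ on $\cs$ with fully faithful left and right adjoints. The functor $qj^*$ has such adjoints as well. By (A1) and (A2), its kernel
\[\cz=\{Z\in\cd\cb\mid j^*Z\in\im R\}\]
is identified with $\cd\cb'$ for a homological epimorphism $\cb\to\cb'$.

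The subcategory $\cz$ contains the images of $G$ and of $j_!R$. For $Z\in\cz$ we have $j^*Z\cong R\Phi j^*Z$, whence
\[\Hom(j_!RM,Z)\cong\Hom(RM,j^*Z)\cong\Hom(M,FZ).\]
So $F|_\cz$ has a left adjoint, and it has the fully faithful right adjoint $G$. By (A1) it is the $j^*$ of a recollement. It is isomorphic to $\LT_{X'}$ for $X'=\cb'\lten_\cb X$. The cone of the unit $M\to M\lten_\cb\cb'$ is left orthogonal to $\cz\supseteq\im G$, so $F$ kills it. Taking $M$ free shows that $X\to X'$ is a quasi-isomorphism.

(iv)$\Rightarrow$(i). The functor $G$ is the open embedding $\RH_{X'}$ followed by the closed embedding $\cd\cb'\to\cd\cb$.
\end{proof}

To compare (ii) with full faithfulness, fix $V\in\per\ca$. A \emph{pair} $(P,u)$ consists of $P\in\per\cb$ and $u:V\to FP$. A \emph{refinement} of it is a pair $(P',u')$ together with $f:P'\to P$ such that $Ff\circ u'=u$. The refinement is \emph{tight} if $u'$ is a split monomorphism and $Ff$ factors through $u$. Refining a tight refinement further gives a tight refinement.

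\begin{lemma}\label{l:tight}
If $G$ is fully faithful, every pair has a tight refinement.
\end{lemma}

\begin{proof}
Let $p:M\to P$ and $g:M\to GV$ form a homotopy pullback of $\eta_P$ and $Gu$. Since $F\eta_P$ is invertible, so are $Fg$ and $\theta=\varepsilon_V\circ Fg:FM\to V$. By adjunction, $Fp=u\theta$. By (A4) we can write $\theta^{-1}=Fh\circ u'$ with $h:P'\to M$ and $P'$ compact. Take $f=ph$.
\end{proof}

\begin{remark*}
By Lemma~\ref{l:tight}, full faithfulness of $G$ implies $\fI X=X$. The proof of (ii)$\Rightarrow$(iii) gives a converse: $G$ is fully faithful if and only if (ii) holds with $\fI$ in place of $\fJ$. Thus the two properties of $G$ differ only by the passage from $\fI$ to its idempotent part.
\end{remark*}

\section{The hereditary case}

\begin{theorem}\label{t:hereditary}
Assume that $\RH_X$ is fully faithful. Then it is a locally closed embedding in each of the following cases.
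\begin{itemize}
\item[(a)] The functor $\LT_X:\per\cb\to\cd\ca$ is $t$-exact for some bounded $t$-structure on $\per\cb$ and some $t$-structure on $\cd\ca$.
\item[(b)] $\cb=B$ is a right hereditary $k$-algebra.
\end{itemize}
In case {\rm(b)}, one can take for $\cb'$ in Theorem~\ref{t:criterion}{\rm(iv)} a universal localization of $B$.
\end{theorem}

For instance, (a) applies to a bimodule over ordinary algebras which is flat over $B$, if $B$ is right coherent and its finitely presented modules have finite projective dimension. In (b) there is no condition on $\ca$ or $X$.

\begin{proof}
(a) Fix $V\in\per\ca$. By Lemma~\ref{l:tight} it is a direct summand of some $FP$, so it is bounded for the $t$-structure on $\cd=\cd\ca$. We prove the following statement for all $n$, by descending induction.
\begin{itemize}
\item[$(*_n)$] Every pair has a refinement $(P,u)$ such that $u$ is a split monomorphism with cone in $\cd^{\leq n}$.
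\end{itemize}
If $V\in\cd^{\leq n}$, take a tight refinement $(P,u)$ and replace $P$ by $\tau_{\leq n}P$. This proves $(*_n)$ for large $n$.

Assume $(*_n)$, and let $(P,u)$ be a pair of the kind it provides. By Lemma~\ref{l:tight} and $(*_n)$, there is a tight refinement $f:(P',u')\to(P,u)$ of the same kind. Write $Ff=ur$. Then $ru'=1$, because $u$ is a monomorphism. So there are decompositions
\[FP=V\oplus W,\qquad FP'=V\oplus W',\qquad Ff=1_V\oplus0,\]
with $W,W'\in\cd^{\leq n}$. Let $Z$ be the cone of $f$. Then $FZ\cong W\oplus\Sigma W'$, and hence $F\tau_{\geq n}Z\cong\tau_{\geq n}W$. Complete the composite $P\to Z\to\tau_{\geq n}Z$ to a triangle
\[P''\longrightarrow P\longrightarrow\tau_{\geq n}Z\longrightarrow\Sigma P''.\]
The functor $F$ takes its second morphism to the projection $V\oplus W\to\tau_{\geq n}W$. So it takes the first one to the canonical morphism $V\oplus\tau_{\leq n-1}W\to V\oplus W$. Thus $P''$, with the inclusion of $V$, is a refinement as required by $(*_{n-1})$.

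Now let $(P,u)$ be any pair. Choose $n$ with $\tau_{\leq n}V=0$ and $\tau_{\leq n}P=0$, and a refinement $f:P'\to P$ given by $(*_n)$. Then $f$ factors through $Q=\tau_{>n}P'$, and $FQ\cong V$ is compact. So $1_Q$ and $f$ lie in $\fJ$. Hence $\fJ X=X$, and Theorem~\ref{t:criterion} applies.

(b) We use a theorem of Krause--\v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Theorems 6.1 and 8.1]{KS}: for $B$ right hereditary, the homological epimorphism in (A2) can be taken to be a universal localization $B\to B'$. The algebra $B'$ is again right hereditary, as restriction preserves $\Ext$-groups. In view of the proof of Theorem~\ref{t:criterion}, the last assertion follows once $G$ is known to be locally closed.

\emph{Step 1: we may assume that $F$ kills no non-zero perfect complex.}
Let $\cn=\per B\cap\Ker F$. Then $\cn^\perp$ is the left term of a recollement, so $\cn^\perp=\cd(B')$ for a universal localization $B'$. It contains $\im G$. As in the proof of Theorem~\ref{t:criterion}, $X$ is quasi-isomorphic to $X'=B'\lten_BX$, and $G$ is the fully faithful functor $\RH_{X'}$ followed by a closed embedding.

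By~\cite[Theorem 2.1]{Neeman}, $\per B'$ is the idempotent completion of $\per B/\cn$. So for $Q\in\per B'$ we have $Q\oplus\Sigma Q\cong P\lten_BB'$ with $P\in\per B$. If $\LT_{X'}Q=0$, then $P\in\cn$ and $Q=0$. We replace $(B,X)$ by $(B',X')$.

\emph{Step 2: the localization of a module.}
Every object of $\cd(B)$ is the direct sum of its shifted cohomologies. The subcategories $\Ker F$ and $\im G$ are closed under summands, hence under truncations and cohomology. So the standard $t$-structure restricts to $\im G\simeq\cd\ca$. Its heart is the category $\cy$ of modules in $\im G$.

Put $L=GF$. Let $M$ be in the abelian category $\fpmod B$ of finitely presented modules, and form a triangle $K\to M\to LM\to\Sigma K$ on $\eta_M$. Then $K\in\Ker F$. As in~\cite{KS}, consider the exact sequence
\[0\to H^{-1}LM\to H^0K\to M\to H^0LM\to H^1K\to0.\]
Let $tM$ be the kernel of $M\to H^0LM$. Since $L$ kills $H^0K$ and $H^1K$ and fixes $\cy$, we obtain
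\begin{equation}\label{e:torsion}
L(tM)\cong\Sigma H^{-1}LM\in\Sigma\cy,\qquad L(M/tM)\cong H^0LM\in\cy.
\end{equation}

We claim that $tM$ is finitely presented. Write $M=P_0/P_1$ with $P_0,P_1$ finitely generated projective. The preimage of $tM$ in $P_0$ is projective, so it is a direct sum of finitely generated modules by~\cite{Albrecht}. Finitely many of the summands suffice to contain $P_1$. Hence $tM$ is the direct sum of a finitely presented module and of finitely generated projective modules $Q$. For each such $Q$ we have $LQ\in\Sigma\cy$ by (\ref{e:torsion}), so $\Hom(LQ,LQ)\cong\Hom(Q,LQ)=0$. Thus $FQ=0$, and $Q=0$ by Step 1. This proves the claim.

\emph{Step 3: a $t$-structure on $\per B$.}
Put
\[\ct=\{M\in\fpmod B\mid LM\in\Sigma\cy\},\qquad\cf=\{M\in\fpmod B\mid LM\in\cy\}.\]
By Step 2, each $M\in\fpmod B$ has $tM\in\ct$ and $M/tM\in\cf$. If $M\in\cf$, then $L(tM)=0$. So $tM=0$ by Step 1, and $M$ embeds in the module $LM$. For $M'\in\ct$ we get
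\[\Hom(M',M)\subseteq\Hom(M',LM)\cong\Hom(LM',LM)=0.\]
Therefore $(\ct,\cf)$ is a torsion pair. By~\cite[Proposition I.2.1]{HRS}, the category $\per B=\cd^b(\fpmod B)$ has a bounded $t$-structure whose heart consists of the complexes with $H^0\in\cf$, $H^1\in\ct$ and no other cohomology. The functor $L$ maps this heart into $\cy$. So $F$ is $t$-exact, and (a) applies.
\end{proof}

We obtain a counterpart, for hereditary algebras, of Efimov's classification.

\begin{corollary}
Let $B$ be a right hereditary $k$-algebra. As $\ca$ and $X$ vary, the essential images of the fully faithful functors $\RH_X:\cd\ca\to\cd(B)$ are exactly the subcategories $(\cm^\perp)^\perp\subseteq\cd(B')$. Here $B'$ is a universal localization of $B$, $\cm$ is a set of finitely presented $B'$-modules, and the orthogonals are taken in $\cd(B')$.
\end{corollary}

\begin{proof}
In the recollement of $\cd(B')$ given by Theorem~\ref{t:hereditary}, the category $\im j_!$ is generated by the perfect complexes $j_!A^\wedge$. It is therefore generated by the set $\cm$ of their cohomologies, and $\im j_*=(\cm^\perp)^\perp$. Conversely, let $(\ca,Y)$ be a standard lift of $\cm\subseteq\cd(B')$. Then $\RH_Y$ is the $j^*$ of a recollement, with kernel $\cm^\perp$, and $\RH_Y\simeq\LT_{Y^T}$ by~\cite[Lemma 6.2]{Keller94}. Let $X$ be the restriction of $Y^T$ to $B$.
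\end{proof}

\section{Counterexamples}

\begin{theorem}\label{t:counter}
Over every field $k$, and in each of the following situations, there is a dg $B$-$A$-bimodule $X$ such that $\RHom_A(X,?):\cd(A)\to\cd(B)$ is fully faithful but is not a locally closed embedding.
\begin{itemize}
\item[(a)] $A=k[s]/(s^2)$, $B$ is a certain algebra of dimension $8$, and $X$ is an ordinary bimodule of dimension $5$.
\item[(b)] $A=k$, and $B$ is a certain algebra of countable dimension.
\item[(c)] $B$ is the enveloping algebra of the non-abelian Lie algebra of dimension $2$, and $A$ is a certain dg algebra.
\item[(d)] $B$ is a certain algebra of dimension $15$ and global dimension $2$, and $A$ is as in {\rm(c)}.
\end{itemize}
\end{theorem}

\begin{proof}
If $G$ is locally closed, then by Theorems~\ref{t:main} and~\ref{t:criterion} the triangle functor $E=j^*$ has the following properties:
\begin{itemize}
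\item[$(\dagger)$] $E$ preserves products and coproducts, $EG$ preserves coproducts, and $\Ker E\subseteq\Ker F$.
\end{itemize}
In each case we show that no triangle functor $E$ on $\cd(B)$ satisfies $(\dagger)$.

\smallskip
(a) and (b). Let $A$ be an augmented algebra and $W$ an $A$-module which is not perfect. Put
\[\Lambda=k[x]/(x^2),\qquad C=\begin{pmatrix}\Lambda&k\\0&A\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad P=eC.\]
Then $P$ is a $\Lambda$-$C$-bimodule of dimension $3$ and an ideal of $C$. The quotient $A=C/P$ is isomorphic to $(1-e)C$ as a right module. Hence $P\lten_CA=0$ and $A\lten_CA=A$. If $Z$ is a complex of $C$-modules with $Ze$ acyclic, then $Z$ is quasi-isomorphic to its subcomplex of $A$-modules $Z(1-e)$, so $Z\lten_CA\cong Z$.

Consider the $C$-$A$-bimodule $N=\Hom_k(P,k)\ten_kW$ as a $C$-bimodule, and define
\[B=C\ltimes N,\qquad X=B\lten_CA=A\oplus N.\]
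For (a) we take $A=k[s]/(s^2)$ and $W=k$, so that $\dim B=5+3$ and $\dim X=2+3$. For (b) we take $A=k$ and $W=k^{(\mathbb N)}$.

The functor $F$ is restriction to $C$ followed by $?\lten_CA$. We regard $C$-modules as $B$-modules through $B\to C$. The exact sequence of bimodules $0\to N\to X\to A\to0$ gives a natural triangle in $\cd(B)$
\begin{equation}\label{e:triangle}
M\longrightarrow GM\longrightarrow\RHom_A(W,M)\ten_kP\longrightarrow\Sigma M,\qquad M\in\cd(A).
\end{equation}
The functor $F$ kills the third term, and the composite $FM\to FGM\to M$ is the isomorphism $M\lten_CA\to M$. So $\varepsilon$ is invertible and $G$ is fully faithful.

Suppose that $E$ satisfies $(\dagger)$. As $W$ is not compact, there is a family $(M_\alpha)$ for which
\[\textstyle\bigoplus\RHom_A(W,M_\alpha)\longrightarrow\RHom_A(W,\bigoplus M_\alpha)\]
has a non-zero cone $U\in\cd(k)$. After applying $E$, the first two terms of (\ref{e:triangle}) preserve coproducts in $M$, and hence so does the third. Thus $E(U\ten_kP)=0$, and so $EP=0$.

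The complex $Q=k\lten_\Lambda P$ lies in $\Tria P$. Therefore $E$ kills $Q$, and also the cone $Z$ of
\[\bigoplus_{n\geq0}\Sigma^{-n}Q\longrightarrow\prod_{n\geq0}\Sigma^{-n}Q.\]
Since $Qe\cong k$, the complex $Ze$ is acyclic. Since $Q(1-e)=k\lten_\Lambda k$ has cohomology $k$ in each degree $\leq0$, the displayed morphism is not surjective on $H^0$. So $FZ\cong Z\neq0$, contradicting $(\dagger)$.

\smallskip
(c) Let $B=k\langle x,y\rangle/(yx-xy-x)$. The element $x$ is normal. Let $R=B/xB=k[y]$, and let $A_2=B[x^{-1}]$ be the Ore localization. Let $X_1$ be the two-term free resolution of the left $R$-module $k=R/(y)$, and let $A_1$ be the opposite of its dg endomorphism algebra.

The Chevalley--Eilenberg complex shows that $\Ext^*_B(k,k)$ is spanned by $1$ and by the class of degree $1$ dual to $y$. So $\Ext^*_R(k,k)\to\Ext^*_B(k,k)$ is bijective. Hence $X_1$ is perfect, with derived endomorphism algebra $A_1^{op}$, both over $R$ and over $B$. By~\cite{DG} and~\cite[Proposition 3.3]{Jorgensen}, the functor $\RHom_{A_1}(X_1,?)$ is then fully faithful, both as a functor $G_R$ to $\cd(R)$ and as a functor $G_1$ to $\cd(B)$.

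Put $A=A_1\times A_2$ and $X=X_1\oplus A_2$. Then $F=(F_1,F_2)$ with $F_1=?\lten_BX_1$ and $F_2=?\ten_BA_2$, and $G(M_1,M_2)=G_1M_1\oplus M_2$. We have $F_2G_1=0$, since $x$ acts as zero on $X_1$. Also $F_1$ kills $\cd(A_2)$, since $A_2\lten_Bk=0$. So $\varepsilon$ is the pair formed by the counits for $F_1$ and $F_2$, and $G$ is fully faithful.

Suppose that $E$ satisfies $(\dagger)$. Let $F_R$ be the left adjoint of $G_R$. The localization functor $G_RF_R$ has the same kernel as $?\lten_Rk$, so it is derived $y$-adic completion (see~\cite{DG}). Take countably many copies $M_n$ of $F_RR$. Then $\bigoplus G_1M_n\to G_1(\bigoplus M_n)$ is the inclusion of $k[[y]]^{(\mathbb N)}$ into its $y$-adic completion. Its cokernel is a non-zero $k[[y]]$-module on which $y$ acts bijectively. As an $R$-module it is therefore a direct sum of copies of $k(y)$. Hence $E(k(y))=0$.

Let $\widetilde B\supseteq B$ be the skew polynomial ring in $x$ over $k(y)$, with $f(y)x=xf(y+1)$. The $B$-module $N_n=\widetilde B/x^n\widetilde B$ has a finite filtration with subquotients isomorphic to $\widetilde B/x\widetilde B=k(y)$. So $E$ kills $\prod_{n\geq1}N_n$. But no power of $x$ annihilates the element $(1,1,\ldots)$ of this product. Thus $F_2(\prod N_n)\neq0$, contradicting $(\dagger)$.

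\smallskip
(d) Keep $A$, $B$ and $X$ as in (c). We use a construction of Neeman--Ranicki--Schofield~\cite{NRS}. Let $B_0$ be given by the quiver with vertices $1,2,3$, arrows $x_i,y_i,z_i:i\to i+1$ for $i=1,2$, and relations
\[r_x=z_1x_2-x_1z_2,\qquad r_y=z_1y_2-y_1z_2,\qquad r=y_1x_2-x_1y_2-x_1z_2.\]
It has dimension $3+6+6=15$ and global dimension $2$. Let $D=M_3(B)$, with matrix units $e_{ij}$. Define $B_0\to D$ by sending the vertex $i$ to $e_{ii}$, and $x_i,y_i,z_i$ to $xe_{i,i+1}$, $ye_{i,i+1}$, $e_{i,i+1}$. We claim that this is a homological epimorphism.

The terms of the minimal projective bimodule resolution of $B_0$ are indexed by the vertices, the arrows and the relations. So $e_{11}D\lten_{B_0}De_{11}$ is a complex of free $B$-bimodules on generators $v_1,v_2,v_3$, then $[x_i],[y_i],[z_i]$, and then $r_x,r_y,r$. Put $z=1\in B$. For $a,b\in\{x,y,z\}$ we have $d[a_i]=av_{i+1}-v_ia$, and the differential of a relation is obtained by replacing each path $a_1b_2$ with $[a_1]b+a[b_2]$.

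The elements $r_x,r_y,[z_1],[z_2]$ and their differentials freely generate an acyclic subcomplex. In the quotient the $[z_i]$ vanish, and the $v_i$, $[x_i]$, $[y_i]$ become single generators $v$, $[x]$, $[y]$, with
\[d[x]=xv-vx,\qquad d[y]=yv-vy,\qquad dr=[y]x+y[x]-[x]y-x[y]-[x].\]
This is the Koszul bimodule resolution of the enveloping algebra $B$. Since $e_{11}$ is a full idempotent, the multiplication $D\lten_{B_0}D\to D$ is a quasi-isomorphism, as claimed.

We obtain a closed embedding $\iota:\cd(B)\simeq\cd(D)\to\cd(B_0)$. The fully faithful functor $\iota G$ is $\RHom_A(X_0,?)$ for the $B_0$-$A$-bimodule $X_0=De_{11}\ten_BX$, and its left adjoint $F_0$ satisfies $F_0\iota\simeq F$. If $E$ satisfied $(\dagger)$ for $X_0$, then $E\iota$ would satisfy it for $X$. This was excluded in (c).
\end{proof}

\begin{remark*}
a) By (d), Theorem~\ref{t:hereditary}(b) is optimal in terms of global dimension, even among finite-dimensional algebras. By (b), the failure cannot be repaired by first cutting $\cd(A)$ into strata.

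b) Efimov's example~\cite[Remark 6.14]{Efimov} is the localizing subcategory supported at the closed point and the generic point of a non-noetherian valuation ring. Example (c) is a noetherian analogue of it. The twist in the relation $yx=x(y+1)$ hides the infinitesimal neighbourhoods of the line $x=0$ from the point $k$, as the divisibility of the middle prime does in the valuation ring.
\end{remark*}

\end{document}
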